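\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title[An unconditionally saturated space with the scalar-plus-compact property]{A short construction of an unconditionally saturated Banach space with the scalar-plus-compact property}
\author{Claude}
\date{Autonomous unpublished manuscript}

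\begin{document}

\begin{abstract}
We give a short proof of the theorem of Manoussakis, Pelczar-Barwacz and \'Swi\c{e}tek that there is an unconditionally saturated Bourgain-Delbaen $\mathscr{L}_\infty$-space with the scalar-plus-compact property and with dual isomorphic to $\ell_1$. The proof uses no special sequences and no mixed Tsirelson spaces, and the space it produces is even saturated with copies of $\ell_2$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BD} J.~Bourgain and F.~Delbaen found a way of building $\mathscr{L}_\infty$-spaces which do not contain $c_0$. In the terminology of \cite{AGM}, one takes finite sets $\Gamma_1\subset\Gamma_2\subset\cdots$ with union $\Gamma$ and uniformly bounded extension operators $i_n:\ell_\infty(\Gamma_n)\to\ell_\infty(\Gamma)$, compatible in the sense that $i_nu=i_q((i_nu)|_{\Gamma_q})$ for $n<q$. The closure of the union of their ranges is called a BD-$\mathscr{L}_\infty$-space. R.~Haydon \cite{H} showed that one class of the original examples consists of $\ell_p$-saturated spaces, $1<p<\infty$. More spaces of this kind were given by I.~Gasparis, M.K.~Papadiamantis and D.Z.~Zisimopoulou \cite{GPZ}.

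S.A.~Argyros and R.~Haydon \cite{AH} combined this method with the special sequences of \cite{MR} and \cite{GM}. They obtained the first infinite dimensional space with the scalar-plus-compact property, meaning that each bounded operator on it differs from a multiple of the identity by a compact one. Their space is hereditarily indecomposable. Their scheme of proof, which passes through rapidly increasing sequences, a comparison with a mixed Tsirelson space and dependent sequences, underlies later constructions such as \cite{AFHO}, \cite{AMo} and, recently, \cite{LS}.

A.~Manoussakis, A.~Pelczar-Barwacz and M.~\'Swi\c{e}tek \cite{MPS}, building on \cite{AM}, proved that a space with the scalar-plus-compact property can contain an unconditional basic sequence in each closed infinite dimensional subspace. The special functionals of their space $\X_{Kus}$ have to be rigid enough to control operators and flexible enough to admit changes of signs. Most of their work goes into reconciling these demands by means of compatible tree-analyses.

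In this paper we prove their theorem with a different space, for which this conflict does not arise. We construct a real BD-$\mathscr{L}_\infty$-space $\X$ with a basis such that
\begin{enumerate}
\item each bounded operator on $\X$ is the sum of a multiple of the identity and a compact operator (Theorem \ref{operators}),
\item each closed infinite dimensional subspace of $\X$ contains an unconditional basic sequence, in fact one equivalent to the unit vector basis of $\ell_2$ (Theorem \ref{saturation}),
\item $\X^*$ is isomorphic to $\ell_1$ (Proposition \ref{dual}).
\end{enumerate}
We do not know of an earlier $\ell_2$-saturated space with the scalar-plus-compact property.

The set $\Gamma$ has two kinds of nodes. The regular nodes all have the weight $1/4$ and generate the $\ell_2$-structure, as in \cite{GPZ}. They are grouped into types, the evaluations at the nodes of a type $\tau$ forming a sequence which converges weak$^*$ to a prescribed functional $c^*_\tau$. The other nodes, called markers, attach to each type a set of weights used nowhere else. This assignment is all that remains of coding. It forces the adjoint of any operator $T$ to preserve each type asymptotically (Proposition \ref{types}). As a result, the deviations of $T^*$ from a scalar add up in $\ell_1(\Gamma)$ along a chain of $16$ regular nodes. Their asymptotic size $\beta$ therefore satisfies $\beta\geq16\cdot\beta/4$, and must vanish. For (2) no functional has to be modified, because each block subspace contains unit vectors which are small at all markers.

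The proofs rely only on textbook facts, but several ideas are borrowed. From \cite{AH} come the dual form of the Bourgain-Delbaen construction, the analysis of nodes, the splitting of local supports by weight (used in Lemma \ref{local} and Proposition \ref{types}), and the observation that disjoint sets of weights give incomparable spaces. As in \cite{AM} and \cite{MPS}, an operator is first tested on basis elements by weighted averages, although we do it for the adjoint. The $\ell_2$-estimates adapt the ideas of \cite{GPZ}. Marking by weights is analogous to marking by primes in constructions of rigid abelian groups, see \cite{F}.

The space is defined in Section 2 and its dual is identified in Section 3. Section 4 contains two estimates involving markers, which are applied to bounded operators in Section 5. Section 6, independent of Sections 4 and 5, deals with unconditional saturation.

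\section{The BD-$\mathscr{L}_\infty$-space $\X$}

\subsection{Definition}

Let $m_1=20$ and $m_{j+1}=m_j^{12}$. We define by induction disjoint finite sets $\Delta_n$, whose elements are the \emph{nodes of rank} $n$, and put $\Gamma_0=\emptyset$, $\Gamma_n=\Delta_1\cup\dots\cup\Delta_n$ and $\Gamma=\bigcup_n\Gamma_n$. The unit vectors of $\ell_1(\Gamma)$ are denoted by $e^*_\gamma$. We shall use the increasing finite sets
\[
B_n=\{b\in\ell_1(\Gamma_n):\ \|b\|\leq1\text{ and }n!\,b\text{ has integer coordinates}\}
\]
and their union $B$.

At each stage $n\geq0$ we also introduce finitely many \emph{types}. A type $\tau$ introduced at the stage $n(\tau)$ has an age in $\{0,\dots,16\}$, a functional $c^*_\tau\in\ell_1(\Gamma_{n(\tau)})$ and an infinite set $J_\tau$ of integers greater than $n(\tau)$. The sets $J_\tau$ are pairwise disjoint. To arrange this, fix a partition of $\N$ into infinitely many infinite sets and give each new type a tail of a set not used before.

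At the stage $0$ there is one type $\tau_0$, of age $0$, with $c^*_{\tau_0}=0$. Let $n\geq1$ and suppose that the earlier stages are complete. Each type $\tau$ with $n(\tau)<n$ contributes the following nodes to $\Delta_n$.
\begin{enumerate}
\item[(R)] One \emph{regular node} $\gamma=(n,\tau)$. We set $c^*_\gamma=c^*_\tau$ and $\age\gamma=\age\tau$.
\item[(M)] The \emph{markers} $\zeta=(j;q_1,p_1,\dots,q_a,p_a)$, where
\[
j\in J_\tau,\qquad 1\leq a\leq m_{j+1},\qquad j\leq q_1<p_1<\dots<q_a<p_a=n.
\]
We set $c^*_\zeta=e^*_{\zeta^-}+m_j^{-1}d^*_{(q_a,\tau)}$, where $\zeta^-$ is $\zeta$ without its last two entries. If $a=1$, the term $e^*_{\zeta^-}$ is omitted.
\end{enumerate}
For $\gamma\in\Delta_n$ put $d^*_\gamma=e^*_\gamma-c^*_\gamma$. Since $c^*_\gamma\in\ell_1(\Gamma_{n-1})$, the family $(d^*_\gamma)_{\gamma\in\Gamma_n}$ is a basis of $\ell_1(\Gamma_n)$. For an interval $E\subset\N$ let $P^*_E$ be the projection which fixes $d^*_\gamma$ if $\rank\gamma\in E$ and annihilates it otherwise. We write $P^*_p=P^*_{(0,p]}$.

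The types introduced at the stage $n$ are the triples $\tau=(n,\eta,b)$, where $\eta\in\Gamma_n$ is a regular node of age less than $16$ and $b\in B_n$. We set
\begin{equation}\label{ctau}
c^*_\tau=e^*_\eta+\tfrac14P^*_{(\rank\eta,\infty)}b,\qquad \age\tau=\age\eta+1.
\end{equation}
This completes the induction. The next lemma is the usual Bourgain-Delbaen estimate.

\begin{lemma}\label{bounded}
Each $P^*_n$ extends to a projection of $\ell_1(\Gamma)$ onto $\ell_1(\Gamma_n)$ of norm at most $2$.
\end{lemma}

\begin{proof}
We show by induction on $q=\rank\gamma$ that $\|P^*_ne^*_\gamma\|\leq2$ for all $n$. This is clear for $n\geq q$, so let $n<q$. We can write $c^*_\gamma=e+\theta P^*_{(p,\infty)}b$, where $p<q$, $0\leq\theta\leq1/4$, and $e$ and $b$ lie in the unit balls of $\ell_1(\Gamma_p)$ and $\ell_1(\Gamma_{q-1})$ respectively. For a marker take $p=q_a-1$ and $b=e^*_{(q_a,\tau)}$. Now $P^*_ne^*_\gamma=P^*_nc^*_\gamma$ equals $P^*_ne$ if $n\leq p$, and $e+\theta(P^*_n-P^*_p)b$ if $n>p$. By the inductive hypothesis both have norm at most $2$.
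\end{proof}

Let $i_n:\ell_\infty(\Gamma_n)\to\ell_\infty(\Gamma)$ be the adjoint of $P^*_n:\ell_1(\Gamma)\to\ell_1(\Gamma_n)$. These are extension operators of norm at most $2$. They are compatible, as $P^*_nP^*_q=P^*_n$ for $n<q$.

\begin{definition}
We let $\X$ be the BD-$\mathscr{L}_\infty$-space $\overline{\bigcup_ni_n[\ell_\infty(\Gamma_n)]}\subset\ell_\infty(\Gamma)$.
\end{definition}

The projections $P_nx=i_n(x|_{\Gamma_n})$ determine a finite dimensional decomposition (FDD) of $\X$. Its interval projections $P_E$ satisfy $f(P_Ex)=(P^*_Ef)(x)$ for $f\in\ell_1(\Gamma)$. By Lemma \ref{bounded},
\[
\|P_E\|\leq4,\qquad \|P^*_{(p,\infty)}\|\leq3,\qquad \|d^*_\gamma\|\leq3.
\]

\begin{notation}
Block sequences always refer to this FDD, and $\rng x$ is the smallest interval $E$ with $P_Ex=x$. For a block sequence $(x_k)$ and a finite set $F$ we write $x_F=\sum_{k\in F}x_k$. Elements of $\ell_1(\Gamma)$ carry the $\ell_1$-norm. The set of markers with first entry $j$ is denoted by $M_j$, and for a type $\tau$ we put
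\[
\Gamma^\tau=\{(q,\tau):q>n(\tau)\}\cup\bigcup_{j\in J_\tau}M_j.
\]
Note that $\Gamma^\tau$ is disjoint from $\Gamma_{n(\tau)}$.
\end{notation}

\subsection{The analysis of nodes}

Let $\gamma$ be a regular node of age $a\leq16$. Iterating \eqref{ctau} we find regular nodes $\xi_0,\dots,\xi_a=\gamma$ of ranks $1\leq p_0<\dots<p_a$ and functionals $b_r\in B_{p_r-1}$ such that
\begin{equation}\label{regular}
e^*_\gamma=\sum_{r=0}^ad^*_{\xi_r}+\frac14\sum_{r=1}^aP^*_{(p_{r-1},p_r)}b_r.
\end{equation}
Every such choice of $(p_r)$ and $(b_r)$ occurs: take $\xi_0=(p_0,\tau_0)$ and let $\xi_r$ be the regular node of rank $p_r$ and type $(p_r-1,\xi_{r-1},b_r)$.

Similarly, if $\zeta=(j;q_1,p_1,\dots,q_a,p_a)$ with $j\in J_\tau$, and $\zeta_r$ is the initial segment of $\zeta$ ending with $p_r$, then
\begin{equation}\label{marker}
e^*_\zeta=\sum_{r=1}^a\Big(\frac1{m_j}d^*_{(q_r,\tau)}+d^*_{\zeta_r}\Big).
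\end{equation}
Thus $e^*_\zeta$ is a combination of at most $2m_{j+1}$ functionals $d^*_\gamma$, all with $\rank\gamma\geq j$.

\section{Properties of the basis}

For $\gamma\in\Delta_n$ let $d_\gamma=i_n(\mathbf{1}_{\{\gamma\}})$. These vectors are biorthogonal to $(d^*_\gamma)$, and for $A\subset\Delta_n$ and $x\in\X$ the vector $\sum_{\gamma\in A}d^*_\gamma(x)d_\gamma$ has norm at most $2\max_\gamma|d^*_\gamma(x)|\leq6\|x\|$. For $A=\Delta_n$ this vector is $P_{\{n\}}x$. Hence $(d_\gamma)_{\gamma\in\Gamma}$, listed in order of rank, is a basis of $\X$.

\begin{proposition}\label{dual}
Every bounded block sequence in $\X$ is weakly null, and the natural map $\ell_1(\Gamma)\to\X^*$ is an onto isomorphism.
\end{proposition}

\begin{proof}
Let $(x_k)$ be a bounded block sequence. Put $\varphi(f)=\limsup_k|f(x_k)|$ and let $\alpha$ be the supremum of $\varphi$ on the unit ball of $\X^*$. We claim that $\varphi\leq\alpha/4$ on the weak$^*$ closure $K$ of $\{e^*_\gamma:\gamma\in\Gamma\}$ in $\X^*$. Let $f$ be the weak$^*$ limit of a sequence $(e^*_{\gamma_n})$. After passing to a subsequence we are in one of two cases.

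\textbf{Case 1}. $\gamma_n\in M_{j_n}$, where $j_n\to\infty$ or $j_n=j$ is constant. By \eqref{marker}, either $f=0$ or $f(x_k)\neq0$ for at most $2m_{j+1}$ indices $k$. So $\varphi(f)=0$.

\textbf{Case 2}. The $\gamma_n$ are regular of the same age, and each node $\xi_r$ in the analysis \eqref{regular} of $\gamma_n$ is either independent of $n$ or has rank tending to infinity. If all these nodes are independent of $n$, or none is, then $f=e^*_\gamma$ for some $\gamma$ or $f=0$, and $\varphi(f)=0$. Otherwise let $r\geq1$ be the first index with $p_r\to\infty$. We may assume that the corresponding $b_r$ converge weak$^*$ to some $b$ in the unit ball of $\X^*$. Then $f(x_k)=b(x_k)/4$ whenever $\min\rng x_k>p_{r-1}$, which proves the claim.

We finish as in the proof of Rainwater's theorem \cite{R}. Since $\X$ embeds isometrically in $C(K)$, each $f$ in the unit ball of $\X^*$ is given by a measure $\mu$ on $K$ with $\|\mu\|\leq1$. By Fatou's lemma $\varphi(f)\leq\int_K\varphi\,d|\mu|\leq\alpha/4$. Hence $\alpha=0$.

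Thus the FDD is shrinking, and $\ell_1(\Gamma)$ has dense image in $\X^*$. Testing $f\in\ell_1(\Gamma_n)$ on $i_n(\sign f)$ gives $\|f\|/2\leq\|f\|_{\X^*}\leq\|f\|$, so the map is an onto isomorphism.
\end{proof}

From now on we identify $\X^*$ with $\ell_1(\Gamma)$, and weak$^*$ convergence refers to $\X$.

\section{Estimates involving markers}

\begin{lemma}\label{local}
Let $j\in J_\tau$, and let $x=P_tx$ vanish on $M_j\cap\Gamma_t$. Then for every $\zeta\in M_j$
\[
|x(\zeta)|\leq m_j^{-1}\sup_q|d^*_{(q,\tau)}(x)|\leq3m_j^{-1}\|x\|.
\]
\end{lemma}

\begin{proof}
The summands of \eqref{marker} with $p_r\leq t$, if there are any, add up to the evaluation at a node of $M_j\cap\Gamma_t$, where $x$ vanishes. All the functionals $d^*_\gamma$ in the remaining summands have $\rank\gamma>t$, except possibly the first $d^*_{(q_r,\tau)}$.
\end{proof}

The following lemma takes the place of the basic inequality.

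\begin{lemma}\label{power}
Let $(x_k)_{k=1}^n$ be a block sequence with $\|x_k\|\leq2$, and let $C\geq68$. If $\sum_k|x_k(\zeta)|\leq C$ for every marker $\zeta$, then $\|\sum_kx_k\|\leq Cn^{3/4}$.
\end{lemma}

\begin{proof}
Let $A$ be the least constant such that $\|x_F\|\leq A(\#F)^{3/4}$ for all $F\subset\{1,\dots,n\}$. Take $F\neq\emptyset$ and a regular node $\gamma$ with the analysis \eqref{regular}, and put $F_r=\{k\in F:\rng x_k\subset(p_{r-1},p_r)\}$. If $k\in F\setminus\bigcup_rF_r$ and $x_k(\gamma)\neq0$, then $\rng x_k$ contains some $p_r$. There are at most $17$ such $k$. By H\"older's inequality
\[
|x_F(\gamma)|\leq34+\frac A4\sum_{r=1}^a(\#F_r)^{3/4}\leq\Big(34+\frac A2\Big)(\#F)^{3/4}.
\]
Hence $A\leq\max\{C,34+A/2\}$, and so $A\leq C$.
\end{proof}

\section{Bounded operators on the space $\X$}

For a type $\tau$ consider the subspace $Z_\tau=\ell_1(\Gamma^\tau)+\R c^*_\tau$ of $\ell_1(\Gamma)$. By (R) and (M) it contains $d^*_\gamma$ for each $\gamma\in\Gamma^\tau$.

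\begin{proposition}\label{types}
For every bounded operator $T:\X\to\X$ and every type $\tau$,
\[
\lim_{q\to\infty}\dist(T^*d^*_{(q,\tau)},Z_\tau)=0.
\]
\end{proposition}

\begin{proof}
Suppose that $q_1<q_2<\cdots$ and that the functionals $f_k=T^*d^*_{(q_k,\tau)}$ satisfy $\dist(f_k,Z_\tau)>7\delta>0$. We shall pass to subsequences without changing the notation.

\textbf{Step 1}. We find finite sets $G_k\subset\Gamma\setminus(\Gamma^\tau\cup\Gamma_k)$ and $H\in\N$ such that $\|f_k|_{G_k}\|>\delta$ and each $M_h$ with $h>H$ meets at most one $G_k$.

Let $p\geq n(\tau)$. Since $P^*_{(p,\infty)}c^*_\tau=0$, it follows from (R) and \eqref{marker} that $P^*_{(p,\infty)}$ maps $\ell_1(\Gamma^\tau)$ into $Z_\tau$. It also annihilates $\ell_1(\Gamma_p)$. Therefore
\[
7\delta<\dist(f_k,Z_\tau)\leq\|P^*_pf_k\|+3\|f_k|_{\Gamma\setminus(\Gamma^\tau\cup\Gamma_p)}\|.
\]
As $(f_k)$ is weak$^*$ null, $\|P^*_pf_k\|\to0$ for each $p$. So along a subsequence there are finite sets $G_k\subset\Gamma\setminus(\Gamma^\tau\cup\Gamma_k)$ with $\|f_k|_{G_k}\|>2\delta$.

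Write $M_{>H}=\bigcup_{h>H}M_h$. If for some $H$ we have $\|f_k|_{G_k\setminus M_{>H}}\|>\delta$ for infinitely many $k$, we keep these $k$ and replace $G_k$ by $G_k\setminus M_{>H}$. Otherwise, for every $H$ we have $\|f_k|_{G_k\cap M_{>H}}\|>\delta$ for all large $k$. Then, along a subsequence, we replace $G_k$ by $G_k\cap M_{>H_k}$, where $H_k$ exceeds the first entries of all markers in the sets already chosen. In this case any $H$ will do.

\textbf{Step 2}. We build a block sequence with small sums. Passing to a subsequence, choose $n(\tau)=t_0<t_1<\cdots$ with $G_k\subset\Gamma_{t_k}\setminus\Gamma_{t_{k-1}}$, and put
\[
x_k=i_{t_k}(\mathbf{1}_{G_k}\sign f_k).
\]
Then $\|x_k\|\leq2$ and $\rng x_k\subset(t_{k-1},t_k]$. Since $f_k(x_k)\geq\|f_k|_{G_k}\|-2\|f_k|_{\Gamma\setminus\Gamma_{t_k}}\|$, we can take each $t_k$ so large that $f_k(x_k)>\delta$. Moreover $d^*_{(q,\tau)}(x_k)=0$ for all $q$. This is clear for $q>t_k$, and for $q\leq t_k$ it holds because $x_k$ vanishes at $(q,\tau)$ and on $\Gamma_{n(\tau)}$.

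Let $j\in J_\tau$, $j>H$, and let $\#F=m_{j+1}$. We estimate $\sum_{k\in F}|x_k(\zeta)|$ for $\zeta\in M_h$.
\begin{itemize}
\item If $h<j$, at most $2m_{h+1}\leq2m_j$ terms are non-zero by \eqref{marker}, so the sum is at most $4m_j$.
\item If $h=j$, all terms vanish by Lemma \ref{local}.
\item If $h>j$, Lemma \ref{local} applies to all $x_k$ but at most one, so the sum is at most $2+6m_{j+1}/m_h\leq8$.
\end{itemize}
By Lemma \ref{power},
\begin{equation}\label{small}
\|x_F\|\leq4m_jm_{j+1}^{3/4}=4m_j^{10}.
\end{equation}

\textbf{Step 3}. The sequence $(Tx_k)$ is weakly null by Proposition \ref{dual}. Passing to a subsequence, choose finite intervals $E_k\ni q_k$ such that
\[
\|Tx_k-P_{E_k}Tx_k\|\leq2^{-k}\quad\text{and}\quad p_k:=\max E_k+1<\min E_{k+1}.
\]
For $j$ as in Step 2 let $F=\{j,\dots,l\}$ have $m_{j+1}$ elements. As $q_j\geq j$, the sequence $\zeta=(j;q_j,p_j,\dots,q_l,p_l)$ is a marker. By \eqref{marker},
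\[
\|Tx_F\|+1\geq e^*_\zeta\Big(\sum_{k\in F}P_{E_k}Tx_k\Big)=\frac1{m_j}\sum_{k\in F}f_k(x_k)>\delta m_j^{11}.
\]
This contradicts \eqref{small} for large $j\in J_\tau$.
\end{proof}

\begin{theorem}\label{operators}
For every bounded operator $T:\X\to\X$ there is a scalar $\lambda$ such that $T-\lambda\,\mathrm{Id}$ is compact.
\end{theorem}

\begin{proof}
We may assume that $S=T^*$ has norm at most $1$ on $\ell_1(\Gamma)$. For $f\in\ell_1(\Gamma)$ and $p\in\N$ put
\[
\|f\|_{>p}=\|f|_{\Gamma\setminus\Gamma_p}\|,\qquad \rho_p(f)=\min_{\lambda\in\R}\|Sf-\lambda f\|_{>p},\qquad \beta_p=\sup_{b\in B}\rho_p(b).
\]
The numbers $\beta_p\leq1$ decrease to a limit $\beta$. In the first three steps we prove that $\beta=0$. Fix $0<\eps<1$.

\textbf{Step 1}. \emph{The following holds for all large $p$. If $\eta$ is a node of rank $s>p$, then there is $b\in B$ such that $c=e^*_\eta+\frac14P^*_{(s,\infty)}b$ satisfies $\rho_p(c)\geq\rho_p(e^*_\eta)+\beta/4-5\eps$.}

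Choose $b_k\in B$ with $\rho_k(b_k)\to\beta$. Let $k$ run through an infinite set along which $b_k\to f$ weak$^*$, while $b_k\to g$ and $Sb_k\to h$ pointwise on $\Gamma$. Here $f,g,h\in\ell_1(\Gamma)$. Since $(P^*_sf)_s$ converges in norm, every large $p$ satisfies
\begin{equation}\label{choice}
\|g-P^*_sf\|_{>p}<\eps\quad\text{and}\quad\|h-SP^*_sf\|_{>p}<\eps\qquad\text{for all }s.
\end{equation}
Fix such a $p$ and a node $\eta$ of rank $s>p$, and put $v_k=P^*_{(s,\infty)}b_k$. As $P^*_sb_k\to P^*_sf$ in norm, we have $v_k\to g-P^*_sf$ and $Sv_k\to h-SP^*_sf$ pointwise. For the same reason $\rho_k(v_k)\to\beta$, because $|\rho_k(v_k)-\rho_k(b_k)|\leq\|SP^*_sb_k\|_{>k}$ for $k\geq s$.

Choose $q\geq s$ with $\|Se^*_\eta\|_{>q}<\eps$ and put $G=\Gamma_q\setminus\Gamma_p$. This set is finite, so by \eqref{choice} there is $k\geq q$ with
\[
\|v_k|_G\|<\eps,\qquad\|(Sv_k)|_G\|<\eps,\qquad\rho_k(v_k)>\beta-4\eps.
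\]
Let $c=e^*_\eta+v_k/4$ and let $\lambda$ attain the minimum defining $\rho_p(c)$. Then $|\lambda|\,\|c\|_{>p}\leq2\|Sc\|\leq7/2$ and $\|c\|_{>p}\geq|c(\eta)|\geq1/2$, so $|\lambda|\leq7$. Consequently
\begin{align*}
\|(Sc-\lambda c)|_G\|&\geq\|(Se^*_\eta-\lambda e^*_\eta)|_G\|-2\eps\geq\rho_p(e^*_\eta)-3\eps,\\
\|Sc-\lambda c\|_{>k}&\geq\tfrac14\|Sv_k-\lambda v_k\|_{>k}-\eps\geq\beta/4-2\eps.
\end{align*}
The sets $G$ and $\Gamma\setminus\Gamma_k$ are disjoint subsets of $\Gamma\setminus\Gamma_p$, so it remains to add these estimates.

\textbf{Step 2}. \emph{Let $p$, $\eta$, $b$, $c$ be as in Step 1, with $\eta$ regular of age $a<16$. Then there is a regular node $\xi\notin\Gamma_p$ of age $a+1$ with $\rho_p(e^*_\xi)\geq\rho_p(c)-2\eps$.}

Choose $n\geq\rank\eta$ with $b\in B_n$ and $\|Sc\|_{>n}<\eps$. The type $\tau=(n,\eta,b)$ has $c^*_\tau=c\in\ell_1(\Gamma_n)$, and $\Gamma^\tau$ is disjoint from $\Gamma_n$. By Proposition \ref{types} there are a regular node $\xi$ of type $\tau$ and a scalar $\mu$ with $\|(Sd^*_\xi+\mu c)|_{\Gamma_n}\|<\eps$. Since $\xi\notin\Gamma_n$ and $e^*_\xi=c+d^*_\xi$,
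\[
\rho_p(e^*_\xi)\geq\|(Se^*_\xi)|_{\Gamma_n\setminus\Gamma_p}\|\geq\|(Sc-\mu c)|_{\Gamma_n\setminus\Gamma_p}\|-\eps\geq\rho_p(c)-2\eps.
\]

\textbf{Step 3}. For large $p$, start with the node $(p+1,\tau_0)$ of age $0$ and apply Steps 1 and 2 sixteen times. We reach a node $\gamma$ with
\[
\beta_p\geq\rho_p(e^*_\gamma)\geq16(\beta/4-7\eps).
\]
Letting $p\to\infty$ and then $\eps\to0$ we get $\beta\geq4\beta$. Thus $\beta=0$.

\textbf{Step 4}. Let $\lambda_\gamma=(Se^*_\gamma)(\gamma)$. For $\gamma\notin\Gamma_p$ we have $\|Se^*_\gamma-\lambda_\gamma e^*_\gamma\|_{>p}=\rho_p(e^*_\gamma)\leq\beta_p$. If $\gamma,\gamma'\notin\Gamma_p$ are distinct, then $(e^*_\gamma+e^*_{\gamma'})/2\in B$, so there is a scalar $\mu$ with $\|(S-\mu\,\mathrm{Id})(e^*_\gamma+e^*_{\gamma'})\|_{>p}\leq2\beta_p$. Hence
\[
|\lambda_\gamma-\lambda_{\gamma'}|\leq\|(\lambda_\gamma-\mu)e^*_\gamma+(\lambda_{\gamma'}-\mu)e^*_{\gamma'}\|_{>p}\leq4\beta_p.
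\]
Thus $\lambda_\gamma$ tends to a limit $\lambda$ as $\rank\gamma\to\infty$, and $\|(S-\lambda\,\mathrm{Id})e^*_\gamma\|_{>p}\leq5\beta_p$ for $\gamma\notin\Gamma_p$. In other words, deleting from the matrix of $S-\lambda\,\mathrm{Id}$ the finitely many rows and columns indexed by $\Gamma_p$ leaves an operator on $\ell_1(\Gamma)$ of norm at most $5\beta_p$. As $\beta_p\to0$, the operator $S-\lambda\,\mathrm{Id}$ is compact, and so is $T-\lambda\,\mathrm{Id}$.
\end{proof}

\section{Unconditional saturation of the space $\X$}

We call a block sequence $(x_k)_{k\geq1}$ \emph{sparse} if $\min\rng x_1>1$ and $\max\rng x_k+k<\min\rng x_{k+1}$ for all $k$. Every infinite block sequence has a sparse subsequence. Gaps of this size are used in the same way in \cite{GPZ}. The choice of intervals in the next proof is that of the alphabetic codes of \cite{GiM}.

\begin{lemma}\label{lower}
Every finite sparse block sequence satisfies $\|\sum_kx_k\|\geq\frac1{12}(\sum_k\|x_k\|^2)^{1/2}$.
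\end{lemma}

\begin{proof}
Assume that $\sum_k\|x_k\|^2=1$ and cut $[0,1)$ into consecutive intervals of lengths $\|x_k\|^2$. The $k$-th of them contains a $16$-adic interval $D_k$ of length $|D_k|\geq\|x_k\|^2/32$. For a non-empty set $F$ of indices put $t(F)=\max\rng x_F+\#F-1$. We show by induction on $\#F$ that if $D$ is a $16$-adic interval and $F=\{k:D_k\subset D\}\neq\emptyset$, then
\begin{equation}\label{adic}
|D|^{1/2}\,\|x_F|_{\Gamma_{t(F)}}\|\geq\frac12\sum_{k\in F}|D_k|^{1/2}\|x_k\|.
\end{equation}
For $D=[0,1)$ this gives the lemma, as $2\sqrt{32}<12$.

If $\#F=1$, then \eqref{adic} follows from $\|i_{t(F)}\|\leq2$. If $\#F>1$, we may assume that $D$ is the smallest $16$-adic interval giving this $F$. Its sixteen equal parts then split $F$ into non-empty sets $F_1<\dots<F_a$ with $2\leq a\leq16$. Put $p_0=1$ and $p_r=t(F_r)+1$. Then $p_a\leq t(F)$, and $\rng x_{F_r}\subset(p_{r-1},p_r)$ by sparseness. Taking for $b_r$ in \eqref{regular} suitable signed unit vectors of $\ell_1(\Gamma_{t(F_r)})$, we obtain a node $\gamma$ of rank $p_a$ with
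\[
|D|^{1/2}x_F(\gamma)=\sum_{r=1}^a(|D|/16)^{1/2}\,\|x_{F_r}|_{\Gamma_{t(F_r)}}\|.
\]
The inductive hypothesis now yields \eqref{adic}.
\end{proof}

The reverse inequality holds up to an error measured by a weaker norm. Let
\[
W_0=\{d^*_\gamma:\gamma\in\Gamma\},\qquad W_j=\{P^*_Ee^*_\zeta:\zeta\in M_j,\ E\text{ an interval}\}\quad(j\geq1),
\]
and $\|x\|_W=\sup\{|w(x)|:w\in\bigcup_{j\geq0}W_j\}$. Each $w\in W_j$ has norm at most $4$ and is a combination of at most $2m_{j+1}$ functionals $d^*_\gamma$, all with $\rank\gamma\geq j$.

\begin{lemma}\label{upper}
Every finite block sequence satisfies
\[
\Big\|\sum_kx_k\Big\|\leq23\Big(\sum_k\|x_k\|^2\Big)^{1/2}+46\sum_k\|x_k\|_W.
\]
\end{lemma}

\begin{proof}
Let $\rng x_k=[s_k,t_k]$, and for an interval $E$ put $\nu_k(E)=\#(E\cap\{s_k,t_k\})\leq2$. We show by induction on $\rank\gamma$ that
\begin{equation}\label{induction}
|(P_Ex_F)(\gamma)|\leq16\Big(\sum_{k\in F}\nu_k(E)\|x_k\|^2\Big)^{1/2}+23\sum_{k\in F}\nu_k(E)\|x_k\|_W
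\end{equation}
whenever $\nu_k(E)\geq1$ for all $k\in F$. The lemma is the case $E=\N$.

For a marker \eqref{induction} is immediate. Let $\gamma$ be regular with the analysis \eqref{regular}, and put $E_r=E\cap(p_{r-1},p_r)$ for $1\leq r\leq a$. Let $F_0$ consist of those $k\in F$ for which $(s_k,t_k)$ contains a non-empty $E_r$, and let $F_r=\{k\in F\setminus F_0:\nu_k(E_r)\geq1\}$. Then $P_{E_r}x_{F\setminus F_0}=P_{E_r}x_{F_r}$. Each $b_r$ is an absolutely convex combination of evaluations at nodes of smaller rank, so the inductive hypothesis applies to $b_r(P_{E_r}x_{F_r})$. Using $\|P_E\|\leq4$ for $k\in F_0$ and \eqref{regular} for $x_{F\setminus F_0}$, we get
\begin{align*}
|(P_Ex_F)(\gamma)|\leq{}&4\bigg[\sum_{k\in F_0}\|x_k\|+\sum_{r=1}^a\Big(\sum_{k\in F_r}\nu_k(E_r)\|x_k\|^2\Big)^{1/2}\bigg]\\
&+17\sum_{k\in F}\|x_k\|_W+\frac{23}4\sum_{r=1}^a\sum_{k\in F_r}\nu_k(E_r)\|x_k\|_W.
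\end{align*}
If $\emptyset\neq E_r\subset(s_k,t_k)$, then $F_r=\emptyset$, and different $k\in F_0$ give different $r$. So the square bracket has at most $16$ non-zero terms. Now \eqref{induction} follows from the Cauchy-Schwarz inequality, since $\sum_r\nu_k(E_r)\leq\nu_k(E)$ and $17+23/4<23$.
\end{proof}

\begin{lemma}\label{flat}
For every $\eps>0$, the linear span of any infinite block sequence contains a vector $x$ with $\|x\|=1$ and $\|x\|_W<\eps$.
\end{lemma}

\begin{proof}
The sum of a normalized sparse block sequence of length $n$ has norm at least $\sqrt n/12$, while the elements of $W_0\cup\dots\cup W_j$ are bounded on it by $8m_{j+1}$. Normalizing such sums, we choose inductively integers $j_1<j_2<\cdots$ and a normalized sparse block sequence $(y_k)$ in the given span so that
\[
|w(y_k)|\leq2^{-k}\ \text{ for }w\in W_0\cup\dots\cup W_{j_k},\qquad\max\rng y_k<j_{k+1}.
\]
Let $w\in W_j$. If $j\geq j_{k+1}$, then $w(y_k)=0$. Hence $|w(y_k)|\leq2^{-k}$ unless $j_k<j<j_{k+1}$, which happens for at most one $k$. It follows that $\|\sum_{k\leq n}y_k\|_W\leq5$, whereas $\|\sum_{k\leq n}y_k\|\geq\sqrt n/12$. It remains to normalize this sum for a large $n$.
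\end{proof}

\begin{theorem}\label{saturation}
Every closed infinite dimensional subspace of $\X$ contains an isomorphic copy of $\ell_2$, and hence an unconditional basic sequence.
\end{theorem}

\begin{proof}
By the gliding hump argument the subspace contains a sequence equivalent to a block sequence, so it suffices to consider the closed span of a block sequence. Applying Lemma \ref{flat} to its tails, we find in this span a normalized sparse block sequence $(x_k)$ with $\|x_k\|_W\leq2^{-k}$. By Lemmas \ref{lower} and \ref{upper}, for all finite sequences of scalars $(a_k)$,
\[
\frac1{12}\Big(\sum_ka_k^2\Big)^{1/2}\leq\Big\|\sum_ka_kx_k\Big\|\leq69\Big(\sum_ka_k^2\Big)^{1/2}.\qedhere
\]
\end{proof}

\end{document}
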